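\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\Xbar}{\bar{X}}
\newcommand{\Zbar}{\bar{Z}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
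\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Vologodsky integration on smooth varieties with arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Vologodsky's parallel transport for a unipotent connection on a smooth variety over a $p$-adic field, of any dimension and with any reduction, is the Berkovich--Coleman transport corrected by the holonomy of a unique flat one-form on the tropicalization of the Albanese image. On a semi-stable model this says that Vologodsky solutions are the local Coleman solutions whose transition matrices have harmonic logarithms. We compute a double integral on a Tate elliptic curve and use it to disprove Vologodsky's conjecture that his transport is determined by its formal properties.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

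There are two ways to solve a unipotent differential equation on a $p$-adic variety with bad reduction. Coleman's method~\cite{Col82,CdS88}, in the general form given to it by Berkovich~\cite{Ber07}, is local. It continues solutions along paths in the Berkovich space, and the outcome depends on the path. Vologodsky's method~\cite{Vol03} is global. It singles out one path in the de Rham fundamental groupoid by conditions on Frobenius and monodromy, and so produces single valued iterated integrals.

Besser and Zerbes~\cite{BZ} compared the two for single integrals on a curve with semi-stable reduction. They showed that the Vologodsky integral is obtained by choosing local Coleman primitives whose differences form a harmonic cochain on the dual graph. For holomorphic forms there are related results of Stoll~\cite{Sto19} and of Katz, Rabinoff and Zureick-Brown~\cite{KRZB}, who showed that on an abelian variety the two integrals differ by a linear function of the tropicalization. Katz and Litt~\cite{KL} then treated iterated integrals on curves. To our knowledge no comparison has been given for iterated integrals in higher dimension (see also~\cite[Section~4]{Bes25}). We give one here, with no condition on the dimension or on the reduction.

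Let $K$ be a finite extension of $\Qp$, which we enlarge when convenient. (The paper~\cite{Vol03} assumes $p>2$; we make no other use of this.) Let $\nu$ be the valuation on $\Cp$ with $\nu(p)=1$, and fix a branch of the logarithm by choosing $\ell=\log p\in K$. Let $X$ be a smooth geometrically connected variety over $K$, let $X^\an$ be its Berkovich space over $\Cp$, and fix $a\in X(K)$. Let $E$ be a unipotent integrable connection on $X$, together with a full flag of subconnections with trivial quotients. We extend the scalars of all fibers to $\Cp$. Let $G$ be the group of unipotent automorphisms of $E_a$ preserving the flag. We regard its Lie algebra $\fg$ as a nilpotent Lie algebra over $\Q$. For $b\in X(\Kbar)$ and a path $\gamma$ from $a$ to $b$ in $X^\an$ we write
\[
 C_{ab}\colon E_a\to E_b\;,\qquad B_\gamma\colon E_a\to E_b
\]
for the parallel transports of Vologodsky~\cite[Theorem~B]{Vol03} and of Berkovich~\cite[Sections~9.3--9.4]{Ber07}. Both are functorial in $X$ and $E$, and $B_\gamma$ depends only on the homotopy class of $\gamma$. Paths are composed from left to right, so that $B_{\gamma\gamma'}=B_{\gamma'}B_\gamma$.

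Let $\Xbar$ be a smooth compactification of $X$ and let $A$ be its Albanese variety. The space $A^\an$ deformation retracts onto a real torus $\Sigma=\Lambda_\R/\Lambda$, where $\Lambda$ is a lattice~\cite[Section~6.5]{Ber90}. Composing with the Albanese map based at $a$ gives
\[
 \tau\colon \Xbar^\an\to\Sigma\;,\qquad P:=\tau(\Xbar^\an)\;.
\]
The points of $\Xbar(\Cp)$ map to rational points of $\Sigma$, and we will see that $P$ is a finite union of rational simplices. We view a $\Q$-linear map $\omega\colon\Lambda_\Q\to\fg$ as a constant one-form on $\Sigma$. We call it \emph{flat} if $[\omega(u),\omega(u')]=0$ whenever $u$ and $u'$ are sides of a rational triangle lying in $P$. If $\gamma$ joins two points of $\Xbar(\Cp)$, deform $\tau\circ\gamma$ inside $P$ to a chain of segments with vectors $u_1,\dots,u_k\in\Lambda_\Q$, and put
\[
 \Hol_\gamma(\omega)=\exp\omega(u_1)\cdots\exp\omega(u_k)\in G\;.
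\]
When $\omega$ is flat this depends only on the homotopy class of $\gamma$, as one sees on a rational triangulation of $P$. Our main result is the following.

\begin{theorem}\label{main}
There is a unique flat $\omega\colon\Lambda_\Q\to\fg$ such that $B_\lambda\Hol_\lambda(\omega)=1$ for all loops $\lambda$ in $X^\an$ based at $a$. For every $b\in X(\Kbar)$ and every path $\gamma$ from $a$ to $b$,
\[
 C_{ab}=B_\gamma\Hol_\gamma(\omega)\;.
\]
\end{theorem}

Thus the Berkovich periods of $E$ and the map $\tau$ determine all Vologodsky integrals. The right-hand side also makes sense for $b\in X(\Cp)$, and extends them to such points.

The theorem becomes more concrete when $\Xbar$ has a \emph{semi-stable model}. By this we mean a regular projective flat model $\XX$ over $\OO_K$ whose special fiber $T=\bigcup_v T_v$ is a reduced divisor with strict normal crossings and geometrically irreducible strata. The dual complex $\Delta$ has a simplex $\sigma$ for each component $T_\sigma$ of each intersection of the $T_v$. An oriented edge $e$ runs from $e^+$ to $e^-$, and $T_e$ is a divisor on $T_{e^+}$. For an alternating $1$-cochain $c$ with values in a $\Q$-vector space, put
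\[
 D_v(c)=\sum_{e^+=v}c(e)\,T_e\;.
\]
We call $c$ \emph{harmonic} if $D_v(c)$ is numerically trivial on $T_v$ for every $v$. For a curve this is the usual condition $\sum_{e^+=v}c(e)=0$.

Let $U_v=\red^{-1}(T_v)$. Choose on each $U_v\cap X^\an$ a fundamental Berkovich--Coleman solution $Y_v(z)\colon E_a\to E_z$ which preserves the flag and is the identity on its trivial quotients. Each $Y_v$ is determined up to right multiplication by $G$. On the component of $U_{e^+}\cap U_{e^-}$ corresponding to $e$ we have
\begin{equation}\label{eq:c}
 Y_{e^-}=Y_{e^+}\exp c(e)\;,\qquad c(e)\in\fg\;.
\end{equation}
Finally, let $\pi$ be a uniformizer of $K$. For $e^+=v$ and $z\in U_v$ put $t_e(z)=\nu(x(z))/\nu(\pi)$ if $\red(z)\in T_e$, where $x$ is a local equation for $T_{e^-}$, and $t_e(z)=0$ otherwise.

\begin{corollary}\label{semistable}
The $Y_v$ can be chosen so that the cochain $c$ of~\eqref{eq:c} is harmonic, and this choice is unique up to a common right factor in $G$. The values of $c$ on the edges of any simplex then commute, the formulas
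\[
 Y(z)=Y_v(z)\exp\Bigl(\sum_{e^+=v}t_e(z)\,c(e)\Bigr)\;,\qquad z\in U_v\cap X(\Kbar)\;,
\]
agree on overlaps, and $C_{ab}=Y(b)Y(a)^{-1}$. In particular $Y=Y_v$ on $U_v\cap X(K)$.
\end{corollary}

For a curve and a connection of rank two this is~\cite[Theorem~1.1 and Corollary~1.2]{BZ}. The proof given there needs only formal properties of Vologodsky's integral, and for single integrals such properties are known to characterize it~\cite{Colm98}. Vologodsky conjectured~\cite[1.18]{Vol03} that the six properties listed in his Theorem~B, which we recall in Section~\ref{sec:unique}, characterize the whole of $C$. This turns out to be false.

\begin{theorem}\label{nonunique}
There are pairwise distinct parallel transports $C^s$, $s\in\Qp$, with $C^0=C$, each of which has all the properties of~\cite[Theorem~B]{Vol03}. They agree on single integrals, and they differ on double integrals on a punctured Tate curve over $\Qp$.
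\end{theorem}

The theorem of Katz and Litt for curves is an input to our proof, and we do not reprove it. The new difficulty in higher dimension is the existence of $\omega$. The monodromy forces a candidate for $\omega$ one step at a time, and one has to show that the candidate is flat. We do this in Lemma~\ref{commute}, a discrete analogue of the fact that an exact holomorphic two-form on a compact K\"ahler manifold vanishes. Lemma~\ref{hodge} is a version of the local Hodge index theorem (compare~\cite{YZ17}), and our harmonic cochains are close to the linear functions on Cartwright's tropical complexes~\cite{Car20}. The proof of Theorem~\ref{nonunique} uses the canonical splitting of the weight filtration of Betts and Litt~\cite{BL}, which builds on~\cite{Vol03}. The quantity by which we deform $C$ is a $p$-adic counterpart of a component of the Kummer map of Betts and Dogra~\cite{BD}.

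We prove Theorem~\ref{main} in Section~\ref{sec:proof} and Corollary~\ref{semistable} in Section~\ref{sec:ss}. Section~\ref{sec:tate} contains the computation on a Tate curve, and Section~\ref{sec:unique} deduces Theorem~\ref{nonunique} from it.

\section{Proof of the main theorem}
\label{sec:proof}

We use the following known results.

\begin{enumerate}
\item[(a)] The map $\pi_1(X^\an,a)\to\pi_1(\Xbar^\an,a)$ is an isomorphism~\cite[III.1.1.4]{And03}.
\item[(b)] For a prime $l\ne p$ and a variety over $K$, the $\Q_l$-cohomology of its Berkovich space is, functorially, the part of Frobenius weight $0$ of its geometric \'etale cohomology~\cite[Theorem~1.1]{Ber00}. The Albanese map is an isomorphism on \'etale $H^1$ with $\Q_l$-coefficients. Hence $\tau_*\colon H_1(\Xbar^\an,\Q)\to\Lambda_\Q$ is an isomorphism.
\item[(c)] A semi-stable model gives a deformation retraction $r\colon\Xbar^\an\to\Delta$ whose barycentric coordinates are the normalized valuations of local equations for the $T_v$~\cite[Section~5]{Ber99}. In general, after enlarging $K$, there is a surjection $X'\to\Xbar$ where $X'$ is smooth, projective, geometrically connected and has a semi-stable model~\cite[Theorem~6.5]{dJ96}.
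\item[(d)] Let $\Zbar$ be a curve with a semi-stable model and dual graph $\Gamma$, and let $\Zbar\to A$ be a morphism. Then $\Zbar^\an\to\Sigma$ factors through $\Gamma$ and is affine on each edge, and the vectors to which the edges are sent form a harmonic $\Lambda_\Q$-valued cochain. For the Abel--Jacobi map this is~\cite[Theorem~1.3]{BR15}. The general case follows because a morphism of abelian varieties induces an affine map of the tori.
\item[(e)] Let $Z\subset\Zbar$ be open and let $a,b\in Z(K)$. Suppose that $a$, $b$ and the points of $\Zbar-Z$ are rational and have distinct reductions. Define iterated integrals of harmonic $\Q$-valued cochains along paths in $\Gamma$ by $\int_e\eta_1\cdots\eta_k=\eta_1(e)\cdots\eta_k(e)/k!$ and the usual concatenation rule. In the completion of $K[\pi_1(\Gamma;r(a),r(b))]$ along the augmentation ideal there is a unique element $\fp$ of augmentation $1$ on which all these integrals of positive length vanish~\cite{CK21,KL}. The theorem of Katz and Litt~\cite[Section~1.2]{KL} says that Vologodsky's path is the Berkovich--Coleman lift of $\fp$. That is, $C_{ab}=B_\fp$ for unipotent connections on $Z$, with $B$ extended linearly and continuously.
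\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $X'\to\Xbar$ as in (c), and let $\Delta$ be the dual complex of its model. By Lemma~\ref{factor} below, the map $X'^\an\to\Sigma$ equals $\varphi\circ r$, where $\varphi\colon\Delta\to\Sigma$ is affine on simplices and rational on vertices. Moreover, the cochain $d\varphi$ recording the images of the edges is closed and harmonic. As $X'^\an\to\Xbar^\an$ is surjective, $P=\varphi(\Delta)$ is a finite union of rational simplices. A nondegenerate triangle in $P$ has an open subset lying in one of them. Therefore $\omega$ is flat if and only if the values of $\omega\circ d\varphi$ on the edges of each simplex of $\Delta$ commute.

We first claim that, for every nilpotent Lie algebra $\fg$ over $\Q$, holonomy gives a bijection
\begin{equation}\label{eq:bij}
 \{\text{flat }\omega\colon\Lambda_\Q\to\fg\}\longrightarrow\Hom\bigl(\pi_1(\Xbar^\an,a),\exp\fg\bigr)\;.
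\end{equation}
We use induction on the nilpotency class, the case $\fg=0$ being trivial. Let $\fz$ be the last nonzero term of the lower central series. Adding a linear map $\mu\colon\Lambda_\Q\to\fz$ to a flat $\omega$ preserves flatness and multiplies $\Hol_\lambda(\omega)$ by $\exp\mu(\tau_*\lambda)$. By (b), every homomorphism from the fundamental group to $\exp\fz$ arises in this way from exactly one $\mu$. Together with the induction hypothesis this proves injectivity.

Now let $\rho$ be a homomorphism to $\exp\fg$. By induction, $\rho$ modulo $\fz$ is the holonomy of a flat $\bar\omega\colon\Lambda_\Q\to\fg/\fz$. Let $\omega$ be any linear lift of $\bar\omega$. It is enough to prove that $\omega$ is flat, since its holonomy can then be corrected by some $\mu$. The cochain $c=\omega\circ d\varphi$ is closed and harmonic, and its values on each simplex commute modulo $\fz$. Pull $\rho$ back to $X'^\an$ and represent the resulting torsor by an $\exp\fg$-valued cocycle on $\Delta$. Modulo $\fz$, this cocycle and $\exp c$ define the same torsor, so they differ by a $0$-cochain. After lifting this $0$-cochain to $\exp\fg$ and applying it, our cocycle has the form $\exp(c+\eta)$ with $\eta$ taking values in $\fz$. Lemma~\ref{commute} below now shows that the values of $c$ on each simplex commute. Hence $\omega$ is flat and~\eqref{eq:bij} is bijective.

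By (a), $\lambda\mapsto B_\lambda^{-1}$ is a homomorphism from $\pi_1(\Xbar^\an,a)$ to $G$. Applying~\eqref{eq:bij} to it gives the first assertion of the theorem. It follows that
\[
 S=B_\gamma\Hol_\gamma(\omega)
\]
depends on $b$ but not on $\gamma$.

It remains to show that $S=C_{ab}$, and we may assume $a\ne b$. Normalizing an irreducible curve through $a$ and $b$, we get a smooth connected curve $Z\to X$ with points above $a$ and $b$. The map extends to $\Zbar\to\Xbar$. After enlarging $K$, choose a model of $\Zbar$ as in (e). By (d), $\omega$ pulls back to a harmonic cochain on $\Gamma$. Write it as $\sum_i\eta_iR_i$ with $R_i\in\fg$ and with $\eta_i$ harmonic and $\Q$-valued. For every path $\gamma$ in $\Gamma$ between the two given points we have, by functoriality of $B$,
\[
 B_\gamma=S\Hol_\gamma(\omega)^{-1}
 =S\sum_{k\ge0}(-1)^k\sum_{i_1,\dots,i_k}\Bigl(\int_\gamma\eta_{i_1}\cdots\eta_{i_k}\Bigr)R_{i_k}\cdots R_{i_1}\;.
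\]
The sum is finite, and the identity extends linearly and continuously to the completed path space. At $\fp$ only the term $k=0$ survives, so $B_\fp=S$. By (e) and the functoriality of $C$ we get $C_{ab}=S$.
\end{proof}

In the lemmas that follow, $\Xbar$ has dimension $d\ge1$ and a semi-stable model $\XX$. We fix an ample class $H$ on $\XX$, take all degrees with respect to $H$, and put $m_\sigma=\deg T_\sigma>0$. Let $e$ be an edge from $v$ to $w$. For a triangle $\sigma$ containing $e$, let $u$ be its third vertex, and write $vu$, $wu$ for its other two edges. In the rational Picard group of $T_e$ we have
\begin{equation}\label{eq:restrict}
 D_v(c)|_{T_e}=c(e)\,T_w|_{T_e}+\sum_{\sigma\supset e}c(vu)\,T_\sigma\;,\qquad
 (T_v+T_w)|_{T_e}+\sum_{\sigma\supset e}T_\sigma=0\;.
\end{equation}
The first relation holds by transversality, and the second because $T$ is a principal divisor.

\begin{lemma}\label{hodge}
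An exact harmonic cochain is zero. Every closed cochain is cohomologous to a harmonic one.
\end{lemma}

\begin{proof}
We may assume that the cochains are $\Q$-valued. The equations
\begin{equation}\label{eq:weighted}
 \deg D_v(c)=\sum_{e^+=v}m_ec(e)=0\quad\text{for all }v
\end{equation}
say that $c$ is orthogonal to the exact cochains for the inner product with weights $m_e$. This gives the first statement. It also shows that every class has a closed representative $c$ satisfying~\eqref{eq:weighted}. If $d=1$ this $c$ is harmonic, so assume $d\ge2$. Since $c(vu)-c(wu)=c(e)$, the relations~\eqref{eq:restrict} give
\[
 D_v(c)|_{T_e}-D_w(c)|_{T_e}=c(e)\Bigl((T_v+T_w)|_{T_e}+\sum_{\sigma\supset e}T_\sigma\Bigr)=0\;.
\]
Grouping the two orientations of each edge, we obtain
\[
 \sum_vD_v(c)^2\cdot H^{d-2}=\sum_{e/\pm}c(e)\deg\bigl(D_{e^+}(c)|_{T_e}-D_{e^-}(c)|_{T_e}\bigr)=0\;.
\]
By~\eqref{eq:weighted} and the Hodge index theorem on $T_v$~\cite[Exp.~XIII]{SGA6}, each term on the left is at most $0$, with equality only if $D_v(c)$ is numerically trivial. So $c$ is harmonic.
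\end{proof}

\begin{lemma}\label{curves}
Let $f\colon\Zbar\to\Xbar$ be a morphism from a smooth projective curve. Over a finite extension of $K$, the curve has a semi-stable model, with dual graph $\Gamma$, such that $r\circ f=\psi\circ r$ for a map $\psi\colon\Gamma\to\Delta$ sending each edge affinely into a simplex. If $c$ is a closed harmonic cochain on $\Delta$, then the cochain $\psi^*c$, obtained by integrating $c$ along the images of the edges, is harmonic.
\end{lemma}

\begin{proof}
The closure of the graph of $f$ gives a model of $\Zbar$ mapping to $\XX$. Over a finite extension, of ramification index $n$ say, it is dominated by a semi-stable model $\ZZ$~\cite{Liu06}. A local equation for $T_w$ pulls back to a function on the regular scheme $\ZZ$ with vertical divisor. Locally it is therefore a unit times a monomial in the equations of the components of the special fiber. Taking valuations gives $\psi$.

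For the last statement we may take $c$ to be $\Q$-valued. Let $y$ be a vertex of $\Gamma$, with component $Z_y$, and choose $v$ such that $Z_y$ maps into $T_v$. On the formal completion of $\XX$ along $T_v$, each $T_w$ with $w\ne v$ is a disjoint union of Cartier divisors $\hat T_e$, indexed by the edges from $v$ to $w$. The divisor $\mathcal D=\sum_{e^+=v}c(e)\hat T_e$ restricts to $D_v(c)$ on $T_v$, so its pullback has degree $0$ on $Z_y$.

We compute this degree in a second way. The function $h=\sum_{e^+=v}t_ec(e)$ is a primitive of $c$ on the star of $v$. So the pullback of $\mathcal D$ to the completion of $\ZZ$ along $Z_y$ has multiplicity $nh(\psi(y))$ along $Z_y$. It has multiplicity $n(h(\psi(y))+\psi^*c(\varepsilon))$ along the other branch at the node corresponding to an edge $\varepsilon$ leaving $y$. The whole special fiber has degree $0$ on $Z_y$. Subtracting $nh(\psi(y))$ times this fiber, we find that the degree is $n\sum_{\varepsilon^+=y}\psi^*c(\varepsilon)$. Hence this sum vanishes.
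\end{proof}

\begin{lemma}\label{factor}
Let $\Xbar\to A$ be any morphism to an abelian variety, and let $\tau\colon\Xbar^\an\to\Sigma$ be the induced map. Then $\tau=\varphi\circ r$, where $\varphi\colon\Delta\to\Sigma$ is affine on simplices and rational on vertices, and $d\varphi$ is closed and harmonic.
\end{lemma}

\begin{proof}
By Lemma~\ref{hodge} there is a closed harmonic $\Lambda_\Q$-valued cochain $c$ whose periods are given by $\tau_*\colon\pi_1(\Delta)=\pi_1(\Xbar^\an)\to\Lambda$. Integrating $c$ gives a map $\varphi\colon\Delta\to\Sigma$ which is affine on simplices and has $d\varphi=c$. We normalize it by $\varphi(r(a))=\tau(a)$ at some $a\in\Xbar(\Kbar)$, and this makes it rational on vertices. The difference $\tau-\varphi\circ r$ is trivial on fundamental groups. So it lifts to a continuous function $F\colon\Xbar^\an\to\Lambda_\R$ with $F(a)=0$.

Let $\Zbar\to\Xbar$ be a connected curve. By (d) and Lemma~\ref{curves}, the pullback of $F$ factors through a dual graph of $\Zbar$, is affine on its edges, and has harmonic differential. This differential is exact, hence zero, so $F$ is constant on $\Zbar^\an$. Every point of $\Xbar(\Kbar)$ is joined to $a$ by a curve, and these points are dense in $\Xbar^\an$. Thus $F=0$.
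\end{proof}

\begin{lemma}\label{commute}
Let $\fg$ be a nilpotent Lie algebra over $\Q$ and let $\fz\subset\fg$ be central. Let $c$ be a closed harmonic $\fg$-valued cochain whose values on each simplex commute modulo $\fz$. If $\exp(c+\eta)$ is a cocycle for some $\fz$-valued cochain $\eta$, then the values of $c$ on each simplex commute.
\end{lemma}

\begin{proof}
There is nothing to prove if $d=1$. For an oriented triangle $\sigma=(v,w,u)$ put
\[
 \xi(\sigma)=[c(vw),c(vu)]\in\fz\;.
\]
Since $c$ is closed, $\xi$ is an alternating $2$-cochain. The Campbell--Hausdorff formula gives
\[
 \exp c(vw)\exp c(wu)=\exp\bigl(c(vu)+\tfrac12\xi(\sigma)\bigr)\;,
\]
so the cocycle condition reads $\xi=-2\,d\eta$.

Let $e$ be an edge from $v$ to $w$. Taking degrees in the first relation of~\eqref{eq:restrict} and using harmonicity, we get
\[
 c(e)\deg(T_w|_{T_e})+\sum_{\sigma\supset e}m_\sigma c(vu)=0\;.
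\]
Taking the bracket with $c(e)$ removes the first term and leaves
\[
 \sum_{\sigma\supset e}m_\sigma\xi(\sigma)=0\;,
\]
where each $\sigma$ is oriented by $e$. For every linear form $\mu\colon\fz\to\Q$ it follows that
\[
 \sum_{\sigma/\pm}m_\sigma\,\mu(\xi(\sigma))^2=-2\sum_{e/\pm}\mu(\eta(e))\sum_{\sigma\supset e}m_\sigma\,\mu(\xi(\sigma))=0\;.
\]
The $m_\sigma$ are positive, so $\xi=0$. The values of $c$ on a simplex are spanned by its values on the edges at one vertex, and any two of these edges lie in a triangle. This proves the lemma.
\end{proof}

\begin{remark}
Apply~\eqref{eq:bij} to the nilpotent quotients of the Malcev completion of $\pi_1(X^\an,a)$ over $\Q$. This gives a universal flat form $\omega^{\mathrm{u}}$. The element $\fp_{ab}=\Hol_\gamma(\omega^{\mathrm{u}})^{-1}\gamma$ is a rational point of the unipotent completion of $\pi_1(X^\an;a,b)$, and it depends neither on $\gamma$ nor on the branch of the logarithm. Theorem~\ref{main} says that $C_{ab}=B_{\fp_{ab}}$ for all $E$.
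\end{remark}

\begin{remark}
The theorem does not extend to all smooth proper analytic spaces. On the Hopf surface $(\mathbb A^2-0)^\an/p^\Z$, take the rank two unipotent connection attached to the additive character $p\mapsto1$ of the covering group. A path independent transport for it amounts to a function $t$ on $K^2-0$, given up to a constant, with $t(pz)=t(z)+1$. Functoriality under $\mathrm{GL}_2(K)$ would make $t(gz)-t(z)$ a character $\chi(g)$. This character vanishes on $\operatorname{diag}(p,1)$ and $\operatorname{diag}(1,p)$, each of which fixes a nonzero vector, while $\chi(p)=1$. So no functorial transport exists.
\end{remark}

\section{The case of semi-stable reduction}
\label{sec:ss}

The set $U_v$ is the inverse image under $r$ of the open star of $v$, and it is contractible. By (a), the local system of Berkovich--Coleman solutions extends to $\Xbar^\an$. This justifies the existence of the $Y_v$ and the constancy of $c(e)$ in~\eqref{eq:c}.

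\begin{proof}[Proof of Corollary~\ref{semistable}]
Let $\omega$ be as in Theorem~\ref{main}, and apply Lemma~\ref{factor} to the given model. The cochain $c=\omega\circ d\varphi$ is closed and harmonic. Its values on each simplex commute because $\omega$ is flat. Put
\[
 h_v=\sum_{e^+=v}t_ec(e)\;,\qquad Y(z)=C_{az}\;,\qquad Y_v=Y\exp(-h_v)\;.
\]
Let $\gamma$ be a path in $U_v\cap X^\an$ between $\Kbar$-points $z_0$ and $z$. Then $r\circ\gamma$ is homotopic to the path going straight from $r(z_0)$ to $v$ and then straight to $r(z)$. Hence
\[
 \Hol_\gamma(\omega)=\exp(-h_v(z_0))\exp h_v(z)\;.
\]
Choose a path $\gamma_0$ from $a$ to $z_0$. Theorem~\ref{main}, applied to $\gamma_0$ and to $\gamma_0\gamma$, gives $Y_v(z)=B_\gamma Y_v(z_0)$. So $Y_v$ is a fundamental Berkovich--Coleman solution. On the overlap corresponding to an edge $e$ from $v$ to $w$, the values of $h_v$ and $h_w$ commute and $h_v-h_w=c(e)$. Thus $Y_w=Y_v\exp c(e)$, and this choice of the $Y_v$ has all the stated properties. For the last of them, note that a $K$-point of a regular model reduces to the smooth locus of $T$, where all the $t_e$ vanish.

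Multiplying all the $Y_v$ on the right by $k\in G$ conjugates $c$ and replaces $Y$ by $Yk$, so it preserves these properties. Suppose now that the solutions $Y_vk_v$ also have a harmonic cochain $c'$. We may assume that $k_v=1$ at one vertex. Let $\fg^i$ be the lower central series, and suppose that all $\log k_v$ lie in $\fg^i$. From $\exp c'(e)=k_{e^+}^{-1}\exp c(e)\,k_{e^-}$ we get
\[
 c'(e)-c(e)\equiv\log k_{e^-}-\log k_{e^+}\pmod{\fg^{i+1}}\;.
\]
The left side is harmonic and the right side is exact. By Lemma~\ref{hodge} and the connectedness of $\Delta$, all $\log k_v$ lie in $\fg^{i+1}$. By induction all $k_v$ are $1$.
\end{proof}

\section{The case of a Tate elliptic curve}
\label{sec:tate}

Take $K=\Qp$ and $q=p^4$, and let $X$ be the Tate curve $\Gm/q^\Z$ with the points $1$ and $p^2$ removed. Put
\[
 \theta(z)=\prod_{n\ge0}(1-q^nz)\prod_{n\ge1}(1-q^n/z)\;,\qquad f(z)=\frac{\theta(z/p^2)\,\theta(p^2z)}{\theta(z)^2}\;.
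\]
Since $\theta(qz)=-\theta(z)/z$, the function $f$ is a unit on $X$. We compute the double integral of $df/f$ and $dz/z$, keeping track of $\ell=\log p$. The corresponding connection has the horizontal sections $(F_0,F_1,F_2)$ with
\[
 dF_0=0\;,\qquad dF_1=F_0\,df/f\;,\qquad dF_2=F_1\,dz/z\;.
\]

Let $\Li_2$ be Coleman's dilogarithm. It satisfies $\Li_2(z)+\Li_2(1/z)=-\frac12\log^2z$, see~\cite[Section~6]{Col82}. The function
\[
 \Theta(z)=-\sum_{n\ge0}\Li_2(q^nz)+\sum_{n\ge1}\Li_2(q^n/z)
\]
is a Berkovich--Coleman primitive of $\log\theta\cdot dz/z$, because locally all but finitely many of its terms are power series with analytic sum. It satisfies
\begin{equation}\label{eq:Theta}
 \Theta(qz)=\Theta(z)-\tfrac12\log^2z\;,\qquad\Theta(q/z)=-\Theta(z)\;.
\end{equation}
So $L(z)=\Theta(z/p^2)+\Theta(p^2z)-2\Theta(z)$ is a primitive of $\log f\cdot dz/z$, and $L(qz)=L(z)-4\ell^2$. On the universal cover of $X^\an$ we get a fundamental solution $Y^{\mathrm B}$ with $Y^{\mathrm B}(qz)=Y^{\mathrm B}(z)\exp(4M)$, where
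\[
 Y^{\mathrm B}=\begin{pmatrix}1&0&0\\ \log f&1&0\\ L&\log z&1\end{pmatrix},\qquad
 M=\begin{pmatrix}0&0&0\\0&0&0\\-\ell^2&\ell&0\end{pmatrix}.
\]

Here $P=\Sigma=\R/4\Z$ and $\tau$ is induced by $\nu$. In the basis $Y^{\mathrm B}(a)$ the form of Theorem~\ref{main} is $\omega(1)=-M$. Hence $C_{ab}=Y(b)Y(a)^{-1}$ with $Y(z)=Y^{\mathrm B}(z)\exp(-\nu(z)M)$. The last row of $Y(z)$ is
\[
 \bigl(L(z)+\ell^2\nu(z)\;,\ \log z-\ell\nu(z)\;,\ 1\bigr)\;.
\]
The middle entry is the branch of the logarithm which kills $q$, as found in~\cite[Section~3]{BZ}.

Now take $a=p$ and $b=p^3$. The middle entry vanishes at both points, so the lower left entry $\Phi(C_{ab})$ of $C_{ab}$ is $L(p^3)-L(p)+2\ell^2$. By~\eqref{eq:Theta},
\[
 L(p)=-4\Theta(p)+\tfrac12\ell^2\;,\qquad L(p^3)=4\Theta(p)-\tfrac12\ell^2\;.
\]
The Vologodsky double integral is therefore
\begin{equation}\label{eq:value}
 \Phi(C_{ab})=\ell^2+8\,\Theta(p)\;.
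\end{equation}
The number $\Theta(p)$ does not depend on $\ell$, since it involves only values of $\Li_2$ in the open unit disc.

\section{The uniqueness conjecture}
\label{sec:unique}

We now treat $\ell$ as a variable, so that $C_{ab}$ has coefficients in $K[\ell]$. Theorem~B of~\cite{Vol03} asserts that the $C_{ab}$ are tensor isomorphisms of fiber functors with the following properties.
\begin{enumerate}
\item They are compatible with composition.
\item They are locally analytic in $a$ and $b$.
\item They are functorial for morphisms of smooth varieties.
\item They are compatible with finite extensions of $K$.
\item The integral of $df/f$, for a unit $f$, is $\log f$.
\item If $X$ is proper and $E$ has a filtration with $m+1$ trivial quotients, $m\ge1$, then $\partial_\ell^mC_{ab}$ vanishes on $E$.
\end{enumerate}
The conjecture is that there is only one such collection.

We need the structure from which $C$ is built~\cite[1.20--1.22 and Theorem~26]{Vol03}. Let $\Pi_m=\Pi_m(a,b)$ be the quotient of the de Rham path space by the $(m+1)$st power of the augmentation ideal $I$. It is the space through which paths act on connections with $m+1$ trivial quotients. We specialize Vologodsky's comparison isomorphism at $\ell=0$ and descend to $K$. Then $\Pi_m$ carries a grading by Frobenius weights, which lie in $[-2m,0]$, a monodromy operator $N$ lowering these weights by $2$, and a weight filtration $W$ stable under both. It is \emph{mixed}: on $\gr^W_i$, the operator $N^j$ is an isomorphism from Frobenius weight $i+j$ to Frobenius weight $i-j$. These structures are compatible with composition, coproduct, augmentation, morphisms of varieties and extensions of $K$. There is a unique $\fv=\fv_{ab}$ of Frobenius weight $0$ and augmentation $1$ such that
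\begin{equation}\label{eq:vol}
 N^k\fv\in W_{-k-1}\quad\text{for all }k>0\;,
\end{equation}
and, with the appropriate sign for $N$, we have $C_{ab}=\exp(\ell N)\fv$.

For a mixed object $V$ there is a unique splitting $\iota\colon\gr^WV\to V$ of $W$ which preserves Frobenius weights and for which $(\ad N)^k\iota$ lowers $W$ by at least $k+1$, for all $k>0$. It is functorial and compatible with tensor products~\cite[Section~2.1]{BL}. We call the resulting grading of $V$ the \emph{degree}, and decompose $N$ into its homogeneous components,
\[
 N=N_0+N_{-2}+N_{-3}+\cdots\;.
\]
There is no component of degree $-1$, by the condition for $k=1$. Each component lowers Frobenius weights by $2$, commutes with morphisms, and acts on tensor products as a derivation. The element $\iota(1)\in\Pi_m$ satisfies~\eqref{eq:vol}, so it equals $\fv$. In particular $\fv$ is homogeneous of degree $0$.

\begin{proof}[Proof of Theorem~\ref{nonunique}]
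For $s\in\Qp$ put
\[
 C^s_{ab}=\exp(\ell N)\exp(sN_{-3})\,\fv_{ab}\;.
\]
Both exponentials are functorial and compatible with tensor products. So, like $\fv_{ab}$, the element $C^s_{ab}$ is group-like, which means that it is a tensor isomorphism. For the same reason it satisfies (1), (3) and (4).

On $\Pi_1$ we have $W_{-3}=0$, hence $N_{-3}=0$. Thus $C^s$ and $C$ give the same single integrals, and (5) holds.

The difference $\exp(sN_{-3})\fv-\fv$ has Frobenius weights at most $-2$. Its image under $N^m$ has Frobenius weights at most $-2m-2$, and so vanishes in $\Pi_m$. Therefore $\partial_\ell^mC^s_{ab}=\partial_\ell^mC_{ab}$ in $\Pi_m$, which gives (6).

For (2), fix $m$ and let $a'$ lie in a small polydisc around $a$. On this polydisc $\tau$ is constant and Berkovich's transport is given by convergent power series. By Theorem~\ref{main}, $C_{aa'}$ is given by these series and does not depend on $\ell$. So $N\fv_{aa'}=0$. Taking the component of degree $-3$ gives $N_{-3}\fv_{aa'}=0$, whence $C^s_{aa'}=C_{aa'}$. For $a'$ near $a$ and $b'$ near $b$, property (1) now gives
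\[
 C^s_{a'b'}=C_{bb'}\,C^s_{ab}\,C_{a'a}\;,
\]
and this is analytic, and indeed horizontal, in $a'$ and $b'$.

It remains to see that the $C^s$ are distinct. Take $X$, $a$ and $b$ as in Section~\ref{sec:tate}, and work in $\Pi_2$. Since $\exp(sN_{-3})\fv\equiv\fv+sN_{-3}\fv$ modulo $W_{-4}$, it suffices to show that $N_{-3}\fv\ne0$. Suppose that it vanishes. We have $N_0\fv=0$ by~\eqref{eq:vol}, so $N\fv\equiv N_{-2}\fv$ and $N^2\fv\equiv N_0N_{-2}\fv$ modulo $W_{-4}$. The last element has degree $-2$, so it is zero by~\eqref{eq:vol} with $k=2$. Consequently
\[
 \partial_\ell^2C_{ab}=\exp(\ell N)N^2\fv\in W_{-4}\Pi_2\otimes K[\ell]\;.
\]
Now $I/I^2$ is the de Rham homology $H_1$ of $X$, which has weights $-1$ and $-2$. So $W_{-4}\Pi_2$ is the subspace $(W_{-2}H_1)^{\otimes2}$ of $I^2/I^3=H_1^{\otimes2}$. On $I^2/I^3$ the functional $\Phi$ is the tensor product of the classes of $df/f$ and $dz/z$. The form $dz/z$ has no residues, so it kills $W_{-2}H_1$, and hence $\Phi$ kills $W_{-4}\Pi_2$. This gives $\partial_\ell^2\Phi(C_{ab})=0$, whereas~\eqref{eq:value} gives the value $2$. The contradiction completes the proof.
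\end{proof}

\end{document}
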